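# Edge currents inside a Landau band and the critical width of the clean layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Macris classified the eigenstates of a disordered Hall cylinder of size $L$, inside the first Landau band, into edge states with current of order one and bulk states with negligible current. They assumed two spectral hypotheses and an impurity-free boundary layer of width $D=\log L$. For strong fixed field $B$ we remove both hypotheses and treat every width $1\le D\le 1+\log L$. Their dichotomy holds when $BD^2\ge(3+\theta)\log L$, and almost all edge states survive when $BD^2\ge(1+\theta)\log L$. The constant 1 is sharp: for radial impurities and $BD^2\le(1-\theta)\log L$, the current of every eigenstate tends to zero. The total edge current is quantized at every width.

## 1. Results

### 1.1 The model

Let $L$ be even. On the cylinder $\mathbb R\times(\mathbb R/L\mathbb Z)$ put $v=p_y-Bx$ and
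$$H=H_0+U_++U_-+V,\qquad H_0=\tfrac12p_x^2+\tfrac12v^2,\qquad U_\pm(x)=W_\pm(\pm x-L/2).$$
Here $V=\sum_j\omega_ju_j$ and $u_j=u(\cdot-j)$. The sum runs over integer points $j=(x_j,y_j)$ with $|x_j|\le L/2-D$, where $D$ is an integer and $1\le D\le 1+\log L$. We assume the following.

* The walls $W_\pm\in C^1(\mathbb R)$ vanish on $(-\infty,0]$ and tend to $\infty$ at $+\infty$. Their derivatives are positive on $(0,\infty)$ and polynomially bounded.
* The function $u\not\equiv0$ is continuous, satisfies $0\le u\le V_0$, and is supported in the disc of radius $1/4$.
* The $\omega_j$ are i.i.d. with a bounded density $h$ supported in $[-1,1]$.

Fix $0<\varepsilon<V_0$ and set
$$\Delta=[B/2+\varepsilon,\,B/2+V_0],\qquad J(\psi)=\langle\psi,v\psi\rangle,\qquad \ell=\log L+D^2 .$$
The *clean levels* are the normalized eigenpairs $(E_k,\psi_k)$ of $H_0+U_+$ and of $H_0+U_-$. Near $\Delta$, those of each wall have spacing of order $1/L$ and $|J(\psi_k)|\ge c>0$.

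### 1.2 Previous results

Ferrari and Macris [FM1] take $D=\log L$ and $B>4V_0$, and assume:

* **(H1)** The clean levels of the two walls are at distance at least $c/L$. This excludes symmetric walls.
* **(H2)** The eigenfunctions of $H_0+V$ have a localization property, which they do not prove for this model.

They show, with probability $1-O(L^{-s})$, that the clean levels and their currents persist up to errors $e^{-cB(\log L)^2}$. All other eigenstates in $\Delta$ have current at most $e^{-cB(\log L)^2}$. They identify the scale $\sqrt{\log L}$ heuristically, and they expect the same mechanism to operate with impurities near the walls.

To my knowledge this remains the best result on individual eigenstates inside the band. The cylinder results of [FM2, HS] concern spectral gaps of the bulk operator, and [FM2] still assumes (H1). In a mobility gap, equality of bulk and regularized edge indices is proved in [EGS, T], and for finite samples in [AQ]. Becker and Yang [BY] prove that the half-plane operator has absolutely continuous spectrum there. These works do not determine the currents of individual eigenstates.

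### 1.3 New results

Throughout, $B\ge B_0(\varepsilon,V_0,u,h,W_\pm)$ is fixed and $L$ is large. Neither (H1) nor (H2) is assumed. Sums and counts of eigenstates refer to any orthonormal eigenbasis.

**Theorem 1 (every width).** For each $N$ there is $C$ such that, with probability at least $1-e^{-N\ell}$, the eigenvalues in $\Delta$ split into sets $\Sigma_+,\Sigma_-,\Sigma_b$ with these properties.

(a) Eigenstates in $\Sigma_b$ have $|J|\le e^{-N\ell}$.

(b) Eigenstates in $\Sigma_\pm$ have $\pm J\ge-e^{-N\ell}$, and norm at most $e^{-N\ell}$ on $\{\pm x<L/2-C\ell\}$. There are at most $CL\ell$ of them.

(c) For each fixed interval $\Delta'\subset\Delta$,
$$\frac1L\sum_{\Sigma_\pm\cap\Delta'}J=\pm\frac{|\Delta'|}{2\pi}+o(1).$$

Say that a clean level *persists with error* $\delta$ if $H$ has a simple eigenvalue $E$ with normalized eigenfunction $\psi$ such that
$$\|\psi-\psi_k\|+|J(\psi)-J(\psi_k)|+L|E-E_k|\le\delta .$$

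**Theorem 2 (thick layers).** Fix $\theta\in(0,1)$ and put $\gamma=e^{-(1-\theta)BD^2/2}$. There is $c>0$ such that the following hold with probability at least $1-e^{-c\ell}$.

(a) If $L^{1/2}\gamma\le1$, all but a fraction $e^{-c\ell}$ of the clean levels in $\Delta$ persist with error $L^{1/2}\gamma$.

(b) If $L^{3/2}\gamma\le1$, every clean level within $\varepsilon/4$ of $\Delta$ persists with error $L^{3/2}\gamma$. The sum of $|J|$ over all other eigenstates in $\Delta$ is at most $L^{3/2}\gamma$.

**Theorem 3 (thin layers).** Assume also that $u$ is radial with $u(0)>2\varepsilon$, that $h>0$ on $(-1,1)$, and that $\sqrt h$ is Lipschitz on $\mathbb R$. Fix $\theta\in(0,1)$ and $N$, and suppose $BD^2\le(1-\theta)\log L$. With probability at least $1-L^{-N}$, every normalized eigenfunction with energy in $\Delta_0=[B/2+\varepsilon,\,B/2+u(0)-\varepsilon]$ satisfies
$$|J(\psi)|\le C(\log L)^{-1/100}.$$
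For each sign, at least $cL(\log L)^{1/100}$ of these eigenstates have $\pm J\ge c/\log L$.

Thus currents of order one disappear at the width $D\sim\sqrt{(\log L)/B}$, with a sharp constant. In particular, the dichotomy of [FM1] is false for a layer of fixed width. At the original width $\log L$, Theorem 2(b) gives the dichotomy unconditionally, with failure probability $e^{-c(\log L)^2}$.

The price of removing (H2) is that $B$ must be large. We do not claim that the constant 3 or the exponent $1/100$ is optimal. We also do not revisit the level-count and spacing statement of [FM1, Theorem 1(c)].

The intuition for Theorem 3 is that each localized level of width larger than $1/L$ delays the edge wave, and the number of such levels per unit length diverges. Compare the heavy-tailed time delays in [TC].

**Conventions.** Constants $c_0,C_0$ are independent of $B$. Constants $c,C$ may depend on $B$. None depends on $L$, $D$ or the energy. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Put
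$$a=B^{-2},\quad s=\tfrac9{10},\quad I=[\tfrac B2+\tfrac\varepsilon2,\tfrac B2+2V_0],\quad I'=[\tfrac B2+\tfrac\varepsilon4,\tfrac B2+3V_0].$$
Rotation by $\pi$ exchanges the walls and reverses $J$, so we treat the right wall. Let $X_j\ge D$ be the distance of site $j$ from it.

For every Hamiltonian $H'$ below, the diamagnetic inequality gives $\|1_AH'^{-1}\|_2^2\le C|A|$. Hence $\operatorname{Tr}1_A1_{I'}(H')\le C|A|$. Also, $|J(\phi)-J(\phi')|\le C\|\phi-\phi'\|$ for vectors of bounded energy.

## 2. The clean wall

Work on $\mathbb R^2$, with the wall $W=W_+$ at $x=0$ and $E\in I'$.

**The free resolvent.** Let $R_0=(H_0-E)^{-1}$, $\alpha=\frac12-E/B$ and $z=B|\mathbf x-\mathbf x'|^2/2$. Integrating Mehler's formula, with the lowest Landau level subtracted, gives
$$|R_0(\mathbf x,\mathbf x')|=\frac{e^{-z/2}}{2\pi}\left|\frac1\alpha+\int_0^1q^{\alpha-1}\Big(\frac{e^{-zq/(1-q)}}{1-q}-1\Big)dq\right|\le C_0B(1+|\log z|)e^{-z/4}.\tag{1}$$

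**The edge band.** Let $\mu(k)$ and $\varphi_k>0$ be the lowest eigenvalue and normalized eigenfunction of
$$\mathfrak h(k)=\tfrac12p_x^2+\tfrac12(k-Bx)^2+W.$$
All other eigenvalues are at least $3B/2$, and $\mu'(k)=B^{-1}\langle\varphi_k,W'\varphi_k\rangle>0$.

Use the oscillator ground state as a trial function. The oscillator gap shows that $\varphi_k$ is within $O(B^{-1/2})$ of it for bounded $k/B$. Hence, as $B\to\infty$, we have $\mu(BX)-B/2\to W(X)$ and $\varphi_{BX}^2$ concentrates at $X$, locally uniformly in $X$. Therefore
$$\mu'(k)\ge c_0/B\qquad\text{when }\mu(k)-B/2\in[\varepsilon/8,4V_0].\tag{2}$$

On $x<0$, $\varphi_k$ is a parabolic cylinder function. Its asymptotics hold uniformly for $k$ in a complex neighbourhood of the range in (2). With Cauchy's estimate they give, for $x\le-1/2$,
$$\varphi_k(x)\ge e^{-Bx^2/2-C|x|},\qquad \varphi_k(x)+|\partial_k\varphi_k(x)|\le e^{-Bx^2/2+C|x|}.\tag{3}$$

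Define $k_E$ by $\mu(k_E)=E$, and put
$$\psi_E=\mu'(k_E)^{-1/2}e^{\mathrm ik_Ey}\varphi_{k_E}(x),\qquad f_j=\sqrt{u_j}\,\psi_E .$$
By (3), for a suitable $C_1$,
$$\|f_j\|\le\gamma_0:=e^{-BD^2/2+C_1D}.$$

**The outgoing resolvent.** For real $k$ and $|b|\le3a$,
$$\mathfrak h(k+\mathrm ib)=\mathfrak h(k)+\mathrm ib(k-Bx)-b^2/2 .$$
On $\varphi_k^\perp$ the real part of $\mathfrak h(k+\mathrm ib)-E$ is at least $\mathfrak h(k)/2$, while $(k-Bx)^2\le2\mathfrak h(k)$. The Schur complement on $\varphi_k$ is thus
$$\mu(k)-E+\mathrm ib\mu'(k)+O(b^2),$$
with an absolute constant.

By (2), the only singularity of $(\mathfrak h(\cdot)-E)^{-1}$ in this strip is the simple pole at $k_E$. The inverse has norm at most $B^{C_0}$ for $a\le|b|\le3a$, and it stays bounded as $|k|\to\infty$. Define $R$ by the operator-valued kernel
$$R(y,y')=\frac1{2\pi}\int_{\mathbb R-\mathrm ib}e^{\mathrm ik(y-y')}(\mathfrak h(k)-E)^{-1}dk,\qquad a\le b\le3a .$$
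On functions of bounded $y$-support, $R$ is independent of $b$ and inverts $H_0+W-E$. Plancherel's theorem and the residue theorem give
$$\|e^{-by}Re^{by}\|\le B^{C_0},\qquad R-R^*=\mathrm i\,\psi_E\psi_E^* .\tag{4}$$

Set $K_{ij}=\sqrt{u_i}R\sqrt{u_j}$ and $K^0_{ij}=\sqrt{u_i}R_0\sqrt{u_j}$.

**Lemma 1.** We have $\|K^0_{jj}\|_2\le B^{C_0}$, and $\|K^0_{ij}\|_1\le e^{-c_0B|i-j|^2}$ for $i\ne j$. For all $i,j$,
$$\|K_{ij}-K^0_{ij}\|_1\le e^{-c_0B(X_i^2+X_j^2)}e^{2a(y_i-y_j)-a|i-j|},\tag{5}$$
$$\|K_{ij}-K^0_{ij}\|_1\le Ce^{-c(X_i^2+X_j^2)}.\tag{6}$$

*Proof.* The first bound follows from (1).

For $i\ne j$, take a smooth $\chi$ equal to 1 within distance $0.4$ of $j$ and to 0 beyond distance $0.6$. Then
$$K^0_{ij}=-\big(\sqrt{u_i}R_01_{\operatorname{supp}\nabla\chi}\big)\big([H_0,\chi]R_0\sqrt{u_j}\big).$$
Bound both Hilbert–Schmidt norms by (1), using Caccioppoli's inequality for the second. Powers of $B$ are absorbed by the exponential.

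Next use $R-R_0=-R_0WR_0+R_0WRWR_0$. By (1),
$$\|(W+W^{1/2})e^{\pm b(y-y_j)}R_0\sqrt{u_j}\|_2\le B^{C_0}e^{-c_0BX_j^2}.$$
Apply (4) with $b=a$ and $b=3a$, and use $|x_i-x_j|\le X_i+X_j$. This proves (5).

For $y_i\le y_j$, (6) follows from (5). Otherwise use (3) and $K_{ij}=(K_{ji})^*+\mathrm if_if_j^*$. ∎

Define a self-adjoint block matrix $K^{\rm loc}$ as follows. Its $(i,j)$ block is $K_{ij}$ if $y_i<y_j$, is $(K_{ji})^*$ if $y_i>y_j$, and is their average if $y_i=y_j$. It obeys (5) without the factor $e^{2a(y_i-y_j)}$, and
$$\|K_{ij}-K^{\rm loc}_{ij}\|\le\gamma_0^2 .$$
On the cylinder, $K^0$ and $K^{\rm loc}$ denote the periodized matrices.

**Adding impurities.** For a finite set $S$ of sites put $\mathsf u\phi=(\sqrt{u_j}\phi)_{j\in S}$ and $\lambda_j=1/\omega_j$. Let $V_S$ be the potential of these sites, and define
$$T=(\lambda+K)^{-1},\qquad G=R-R\mathsf u^*T\mathsf uR,\qquad \Psi=\psi_E-R\mathsf u^*Tf .$$
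The inverse exists almost surely, by the analytic Fredholm theorem. The operator $G$ inverts $H_0+W+V_S-E$ on functions of bounded $y$-support. Moreover
$$GV_S=R\mathsf u^*T\mathsf u,\qquad \mathsf u\Psi=\lambda Tf,\qquad G-G^*=\mathrm i\Psi\Psi^*.\tag{7}$$
The last identity follows from $G-G^*=(1-GV_S)(R-R^*)(1-V_SG^*)$.

We also allow the case of no wall, with $R=R_0$ and $\psi_E=\Psi=0$.

## 3. Fractional moments

We use the following weak-$L^1$ bound [AENSS, Lemma 3.1]. If $A$ is bounded, $\operatorname{Im}A\ge0$, and $X,Y$ are Hilbert–Schmidt, then
$$\big|\{t\in\mathbb R:\|X(A+t+\mathrm i0)^{-1}Y\|_2>\tau\}\big|\le C_0\|X\|_2\|Y\|_2/\tau .\tag{8}$$

The next lemma is a block version of the Aizenman–Molchanov argument [AM], which [DMP] applied to point impurities. The tilted weight expresses that waves cannot travel backwards along the wall.

**Lemma 2.** On a finite set $S$, let $T=(\lambda+\mathsf K)^{-1}$ in either of these cases:

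1. $\mathsf K=K$ on the plane, with $\varrho(i,j)=\frac a2|i-j|-2a(y_i-y_j)$.
2. $\mathsf K=K^0$ or $K^{\rm loc}$ on the cylinder, with $\varrho(i,j)=\frac a2|i-j|$.

Then
$$\mathbb E\|T_{ij}\|^s\le Ce^{-s\varrho(i,j)}.$$
In case 1, also $\mathbb E\|T\|^s\le C|S|^4$. In case 2, also $\sum_j\mathbb E\|T_{ij}\|^\sigma\le C_\sigma$ for every $\sigma\in[s,1)$.

*Proof.* The density of $\lambda_i$ is at most $C_0/(1+\lambda_i^2)$. Since $\operatorname{Im}\mathsf K\ge0$, we have $T_{ii}=(\lambda_i+A)^{-1}$, where $\operatorname{Im}A\ge0$ and $A$ is independent of $\lambda_i$. By (8),
$$\mathbb E_{\lambda_i}\|XT_{ii}Y\|_2^s\le C_0(\|X\|_2\|Y\|_2)^s .$$

For $i\ne j$ we have $T_{ij}=-\sum_{l\ne i}T_{ii}\mathsf K_{il}T^{(i)}_{lj}$, where $T^{(i)}$ is the inverse on $S\setminus\{i\}$. Factor $\mathsf K_{il}=Y'X'$ with $\|Y'\|_2\|X'\|_2=\|\mathsf K_{il}\|_1$, integrate over $\lambda_i$, and iterate. This yields
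$$\mathbb E\|XT_{ij}Y\|_2^s\le C_0(\|X\|_2\|Y\|_2)^s\sum_{\text{self-avoiding paths }i\to j}\ \prod_{\text{steps }(l,n)}C_0\|\mathsf K_{ln}\|_1^s .$$

By Lemma 1, for large $B$,
$$\sup_l\sum_{n\ne l}C_0\big(\|\mathsf K_{ln}\|_1e^{\varrho(l,n)}\big)^s\le C_0a^{-2}e^{-c_0B}\le\tfrac12 .$$
Since $\varrho$ obeys the triangle inequality, the path sum is at most $2e^{-s\varrho(i,j)}$. Now use
$$T=\omega-\omega\mathsf K\omega+\omega\mathsf KT\mathsf K\omega,\tag{9}$$
with blocks of $\mathsf K$ as $X$ and $Y$. This proves the first claim.

For $i\neq j$ write $\lambda_i=t+t'$ and $\lambda_j=t-t'$. Both the supremum and the integral over $t$ of their joint density are at most $C/(1+t'^2)$. Apply (8) to the Schur complement on $\{i,j\}$. For every $\sigma<1$ we get
$$\mathbb E\|XT_{ij}Y\|_2^\sigma\le C_\sigma(\|X\|_2\|Y\|_2)^\sigma,$$
and the same holds for $i=j$.

In case 1, (6) and (9) now give the second claim. In case 2, (9) gives $\mathbb E\|T_{ij}\|^\sigma\le C_\sigma$ for all $\sigma<1$. Hölder interpolation with the first claim gives exponential decay for each $\sigma\in[s,1)$. ∎

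## 4. Three lemmas on the cylinder

Let $p$ be a large constant, and set
$$\eta=e^{-p\ell},\qquad w=\lceil100p\ell/a\rceil,\qquad m=\lceil p\ell/(10a)\rceil .$$
A quantity is *negligible* if it is at most $e^{C\ell}\eta^c$ for large $L$, with $c,C$ independent of $p$. By choosing $p$, it can be made smaller than any prescribed $e^{-N\ell}$.

A *quasimode* of $H'$ at $E$ is a vector with $\|\phi\|\le1$ and $\|(H'-E)\phi\|\le C\eta$. Fix an $\eta^2$-net of $I'$ with $O(\eta^{-2})$ points. A quasimode at $E$ is also a quasimode at an adjacent net point.

Next to each wall, *zone 1* and *zone 2* consist of the points whose distance from the wall lies in $[D,D+w]$ and $(D+w,D+2w]$, respectively.

**Lemma 3 (cuts).** Outside an event of negligible probability, the following holds for each zone. Let $\psi$ be a normalized eigenfunction, with energy in $I'$, of an operator that agrees with $H$ in the zone. Then there is a smooth step $\chi(x)\in[0,1]$, equal to 1 on the wall side, such that
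$$\|[H_0,\chi]\psi\|\le C\eta .$$
It switches inside the zone, at distance at least $w/10$ from its ends.

*Proof.* Choose three disjoint strips of width $w/4$ in the zone. For a strip with sites $S$ let $G_S=(H_0+V_S-E)^{-1}$. Call the strip good at $E$ if $\|G_S\|$ and both norms $\|e^{\pm ax/2}G_Se^{\mp ax/2}\|$ are at most $\eta^{-1}$.

By (1) and Lemma 2, a strip is bad with probability at most $CL^4\eta^s$. The strips are independent. So the probability that all three are bad at some net point is at most $CL^{12}\eta^{3s-2}$, which is negligible.

Let $E'$ be the energy of $\psi$. Take a strip, with centre $x_0$, that is good at an adjacent net point $E$. Let $g(x)$ be smooth, equal to 1 for $|x-x_0|\le w/10$ and to 0 for $|x-x_0|\ge w/10+1$. Then
$$g\psi=G_S\big([H_0,g]\psi+(E'-E)g\psi\big).$$
The norm of $\psi$ on $|x-x_0|\le2$ is therefore at most $C\eta^{-1}(e^{-aw/20}+\eta^2)\le C\eta$. Let $\chi$ switch in $|x-x_0|\le1$, and apply Caccioppoli's inequality. ∎

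The next estimate replaces (H1). Unlike the Wegner estimate in [FM2], it remains valid at the clean levels.

**Lemma 4 (Wegner estimate).** Let $H'$ consist of $H_0$, at most one wall, and a subset of the impurities. If there is a wall, assume the subset contains the column nearest to it. Then $H'$ has at most $e^{C\ell}$ eigenvalues in $I'$. If $\operatorname{dist}(E,I)\le\varepsilon/8$ and $0<t\le\varepsilon/20$, then
$$\mathbb P\{\operatorname{dist}(E,\sigma(H'))\le t\}\le e^{C\ell}t .$$

*Proof.* The spectrum in $I'$ is discrete, because the impurities are a relatively compact perturbation. We first show that every normalized eigenfunction there has $b:=\|\mathsf u\psi\|\ge e^{-C\ell}$.

Without a wall, this follows from $\operatorname{dist}(I',\sigma(H_0))\ge\varepsilon/4$. With a wall, suppose $b\le c/L$. The clean levels have spacing at least $c/L$, so $\psi=\zeta\psi_k+O(Lb)$ for some $k$, with $|\zeta|\ge1/2$. By (3), $\|\mathsf u\psi_k\|\ge e^{-CD^2}$. Thus $b\ge\frac12e^{-CD^2}-CLb$, as required.

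Consequently, for every interval $A\subset I'$,
$$\operatorname{Tr}1_A(H')\le e^{C\ell}\sum_j\operatorname{Tr}u_j1_A(H').\tag{10}$$
Taking $A=I'$ gives the count.

Now take $A=[E-t,E+t]$ and follow Wegner's argument. As functions of $\omega_j$, the analytic eigenvalue branches have derivatives $\langle\psi,u_j\psi\rangle\in[0,V_0]$. On a coupling interval of length $\varepsilon/(20V_0)$, every branch that meets $A$ stays in $I'$. There are at most $e^{C\ell}$ such branches. Each contributes at most $|A|$ to $\int\operatorname{Tr}u_j1_A(H')\,d\omega_j$. Taking expectations in (10) finishes the proof. ∎

Now let $H'$ consist of $H_0$, a subset of the impurities, and either the right wall or no wall. Choose $\lfloor L/6m\rfloor$ disjoint *slabs* $|y-y_0|<3m$. Lift the impurities of a slab to the plane and form $G$ and $\Psi$ as in (7).

Call the slab *good* at $E$ if $\|e^{-2ay}Ge^{2ay}\|\le L^7$. By (4) and Lemma 2, this norm has $s$-th moment at most $CL^4$. So slabs are independently bad, each with probability at most $L^{-2}$. Outside an event of negligible probability, every net point has a good slab.

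**Lemma 5 (flux).** Let $\phi$ be a quasimode of $H'$ at $E$. For each slab that is good at $E$ there is $\zeta\in\mathbb C$ such that
$$\|1_{|y-y_0|\le m}(\phi-\zeta\Psi)\|\qquad\text{and}\qquad \big|J(\phi)/L-|\zeta|^2\big|$$
are negligible. Without a wall, $\zeta=0$.

*Proof.* Put $y_0=0$. Let $g(y)$ be smooth, equal to 1 for $|y|\le2m$ and to 0 for $|y|\ge2m+1$. Write $[H_0,g]\phi=b_++b_-$, where $b_\pm$ is supported near $y=\pm2m$ and $\|b_\pm\|\le C$. Then
$$g\phi=Gb_-+Gb_++Gg(H'-E)\phi .$$
Goodness implies
$$\|1_{y\le y_1}G1_{y\ge y_2}\|\le L^7e^{2a(y_1-y_2)}.$$
So the last two terms are $O(L^7\eta^{1/5})$ on $y\le m$. The same bound holds for $G^*b_-$ on $y\ge-m$. By (7), the first claim holds with $\zeta=\mathrm i\langle\Psi,b_-\rangle$.

Up to a negligible error we also get
$$|\zeta|^2=2\operatorname{Im}\langle b_-,Gb_-\rangle\approx2\operatorname{Im}\langle b_-,g\phi\rangle=\int_{y<0}(g^2)'\operatorname{Re}(\bar\phi\,v\phi).$$
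The function $1_{y<0}(g^2)'-1/L$ has a bounded periodic primitive $g_1$. Hence the last integral differs from $J(\phi)/L$ by $\langle\phi,\mathrm i[H',g_1]\phi\rangle=O(\eta)$. ∎

## 5. Proof of Theorem 1

We use three auxiliary operators.

* $H_1$ has the right wall and the impurities of its zone 1.
* $H_2$ has the right wall and the impurities of its zones 1 and 2.
* $\widetilde H$ has the left wall and all impurities not in $H_1$.

Put $\rho=\eta^{1/2}$. Let $\mathcal S_+$ be the set of eigenvalues of $H_1$ within $\varepsilon/8$ of $I$. The operators $H_1$ and $\widetilde H$ are independent. By Lemma 4, outside an event of negligible probability, $\mathcal S_+$ is at distance at least $3\rho$ from the spectra of $\widetilde H$ and $\widetilde H-U_-$.

We also discard the exceptional event of Lemma 3, and the events that $H_2$ or $H_0+V$ has no good slab at some net point. Make the same construction at the left wall.

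**Parts (a) and (b).** Let $H\psi=E\psi$ with $\|\psi\|=1$ and $E\in I$. Let $\chi_1,\chi_2$ be its cuts in the two right zones. Then $\chi_1\psi$ is a quasimode of $H_1$, and $(1-\chi_2)\psi$ is a quasimode of $\widetilde H$. Hence
$$\begin{aligned}\operatorname{dist}(E,\mathcal S_+)>\rho&\ \Longrightarrow\ \|\chi_1\psi\|\le C\rho,\\ \operatorname{dist}(E,\mathcal S_+)\le2\rho&\ \Longrightarrow\ \|(1-\chi_2)\psi\|\le C\rho.\end{aligned}\tag{11}$$

Let $\Sigma_\pm$ consist of the eigenvalues in $I$ within $\rho$ of $\mathcal S_\pm$, and let $\Sigma_b$ be the rest. By (11), $\Sigma_+$ and $\Sigma_-$ are disjoint.

An eigenstate in $\Sigma_b$ is within $C\rho$ of a quasimode of $H_0+V$. By Lemma 5 its current is negligible.

An eigenstate in $\Sigma_+$ is within $C\rho$ of the quasimode $\chi_2\psi$ of $H_2$. This gives its localization. By Lemma 5, its current is nonnegative up to a negligible error. Since $\langle\psi,U_+\psi\rangle\le C$, at least half of its mass lies in a fixed strip of area $CL\ell$. The local trace bound then gives $\#\Sigma_+\le CL\ell$.

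**Part (c).** We prove the following sum rule. Let $g$ be a real function of Gevrey class 2, supported in the interior of $I$. Then, up to a negligible error,
$$\sum_{\Sigma_+}g(E)J=\sum_kg(E_k)J(\psi_k),\tag{12}$$
where the right side runs over the clean levels of the right wall.

*Removing the left wall.* Let $H'=H-U_-$. Its eigenfunctions also satisfy (11), and those with $\operatorname{dist}(E,\mathcal S_+)>\rho$ have negligible current.

Multiply $g$ by a piecewise linear cutoff equal to 1 within $\rho$ of $\mathcal S_+$ and to 0 beyond $2\rho$. The product $F$ has Lipschitz constant at most $C/\rho$. Up to negligible errors, the left side of (12) equals $\operatorname{Tr}vF(H)$, and $\operatorname{Tr}vg(H')$ equals $\operatorname{Tr}vF(H')$.

Let $P,P'$ be the spectral projections of $H,H'$ on $\operatorname{supp}F$, and put $A=F(H)-F(H')$. By (11), each eigenfunction in either range is within $C\rho$ of a common quasimode of $H$ and $H'$. Thus $\|A\psi\|\le C\rho+C\eta/\rho$ for each of them. The ranks are at most $e^{C\ell}$, so $AP$ and $P'A$ are negligible. Finally,
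$$A=AP+P'A(1-P),\qquad \|vP\|+\|vP'\|\le C .$$
Therefore $\operatorname{Tr}vA$ is negligible.

*Removing the impurities.* This is a quantitative form of the Laughlin–Halperin flux argument [Ha]. Let $H_{t,\alpha}$ be $H_0+U_++tV$ with $v$ replaced by $v+\alpha$, for $0\le t\le1$. Then
$$\partial_t\operatorname{Tr}\big[g(H_{t,\alpha})(v+\alpha)\big]=\partial_\alpha\operatorname{Tr}\big[g(H_{t,\alpha})V\big].\tag{13}$$
Indeed, locally the two traces are the partial derivatives of a finite sum $\sum_n\mathcal G(E_n)$, where $\mathcal G'=g$.

For bounded nonreal $z$, consider
$$q_z(\alpha)=\operatorname{Tr}\big[(H_{t,\alpha}-z)^{-1}H_{t,\alpha}^{-1}VH_{t,\alpha}^{-1}\big].$$
It has period $2\pi/L$ by gauge invariance. By a Neumann series, it is analytic and bounded by $CL^2/|\operatorname{Im}z|$ for $|\operatorname{Im}\alpha|\le c|\operatorname{Im}z|$. Its Fourier series therefore gives
$$|q_z'(0)|\le CL^3|\operatorname{Im}z|^{-3}e^{-cL|\operatorname{Im}z|}.$$

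The function $E^2g(E)$ has a compactly supported extension to $\mathbb C$ whose $\bar\partial$-derivative is $O(e^{-c/|\operatorname{Im}z|})$ [Dy]. By the Helffer–Sjöstrand formula, the right side of (13) is $O(e^{-c\sqrt L})$ at $\alpha=0$. Integrating over $t$ proves (12).

Since $J(\psi_k)=\mu'(k)$, the right side of (12) is a Riemann sum equal to $\frac L{2\pi}\int g+O(1)$. The currents in $\Sigma_+$ are nonnegative up to negligible errors. So (c) follows by approximating $1_{\Delta'}$ from above and below. ∎

## 6. Proof of Theorem 2

Let $I_0$ be the $\varepsilon/4$-neighbourhood of $\Delta$. Fix a clean level $E_k\in I_0$ of the right wall. On the sites of $H_2$ define
$$Z_k=L+\sum_{i,j}\big\|\big[(\lambda+K^{\rm loc}(E_k))^{-1}\big]_{ij}\big\|,\qquad \delta_k=\gamma_0Z_k/\sqrt L .$$

**Lemma 6.** On the event of Section 5, if $\delta_k$ is below a small constant, the level persists with error $C\delta_k$, as an element of $\Sigma_+$.

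*Proof.* Note that $\gamma_0^2L\le\gamma_0^2Z_k\le\delta_k^2$ and $Z_k\le e^{C\ell}$.

*Step 1: the reduced resolvent.* For $g$ supported near a site, let $g_n(x,y)=g(x,y-nL)$. If $E$ is not a clean level, the cylinder resolvent is
$$(H_0+U_+-E)^{-1}g=\sum_{n\ge0}Rg_n+\sum_{n<0}R^*g_n+\frac{\mathrm i\langle\psi_E,g\rangle}{e^{-\mathrm ik_EL}-1}\,\psi_E .$$
Indeed, by (4) the right side converges on each period, solves the equation, and is $L$-periodic.

Let $R^\perp(E)$ be this resolvent minus $\psi_k\psi_k^*/(E_k-E)$, and let $K^\perp=\mathsf uR^\perp\mathsf u^*$. Near $E_k$,
$$\frac{\mathrm i}{e^{-\mathrm ik_EL}-1}=\frac{\mu'(k)}{L(E_k-E)}+O(1).$$
By (3), $\|\partial_E(f_if_j^*)\|\le CL\gamma_0^2$ for representatives with $|y_i-y_j|<L$. Letting $E\to E_k$, we obtain
$$\|K^\perp_{ij}(E_k)-K^{\rm loc}_{ij}(E_k)\|\le C\gamma_0^2 .$$

For $|E-E_k|\le c/L$, the spectral theorem gives
$$\|R^\perp(E)\sqrt{u_j}\|^2\le C+\sum_{k'\ne k,\ E_{k'}\in I'}\frac{C\gamma_0^2/L}{(E_{k'}-E)^2}\le C(1+\gamma_0^2L)\le C .\tag{14}$$
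Since $\partial_ER^\perp=(R^\perp)^2$, it follows that
$$\|K^\perp_{ij}(E)-K^{\rm loc}_{ij}(E_k)\|\le C(\gamma_0^2+|E-E_k|).$$
In a window $|E-E_k|\le c/Z_k$ this is at most $1/(2Z_k)$. A Neumann series then shows that $T^\perp=(\lambda+K^\perp(E))^{-1}$ exists there, with $\sum_{i,j}\|T^\perp_{ij}\|\le2Z_k$.

*Step 2: the eigenvalue of $H_2$.* By the Schur complement formula, $E$ in the window is an eigenvalue of $H_2$ exactly when
$$E-E_k=\langle\mathsf u\psi_k,T^\perp(E)\mathsf u\psi_k\rangle .$$
Its eigenfunction is then proportional to $\psi_k-R^\perp\mathsf u^*T^\perp\mathsf u\psi_k$.

The right side is real, continuous, and bounded by $C\gamma_0^2Z_k/L=C\delta_k^2/Z_k$. So a solution exists, and $|E-E_k|\le C\delta_k^2/Z_k$. By (14), the correction to $\psi_k$ has norm at most $C\delta_k$. Orthogonality then shows that the window contains only one eigenstate. Call it $\phi$.

*Step 3: transfer to $H$.* Cut $\phi$ in zone 1. Since $\phi$ is close to $\psi_k$, we have $\|\chi_1\phi\|\ge1/2$. This vector is a quasimode of both $H_1$ and $H$. Hence $H$ has an eigenvalue in $\Sigma_+$ within $C\eta$ of $E$.

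By (11), each corresponding eigenstate is within $C\rho$ of a quasimode of $H_2$. It is therefore within $C\rho+C\eta Z_k$ of a multiple of $\phi$. This error is negligible, so the eigenvalue is simple. Since $\delta_k\ge e^{-C\ell}$, the lemma follows for large $p$. ∎

In both parts of Theorem 2 we have $BD^2\ge\log L$, so $\gamma_0\le\gamma e^{-c\ell}$. Lemma 2 gives $\mathbb EZ_k^\sigma\le C_\sigma L\ell$. Choosing $\sigma$ close to 1, we get
$$\mathbb E\Big(\frac{\delta_k}{L^{1/2}\gamma}\Big)^\sigma\le C\ell L^{1-\sigma}e^{-c\sigma\ell}\le e^{-c'\ell},$$
$$\mathbb E\Big(\frac{\sum_k\delta_k}{L^{3/2}\gamma}\Big)^\sigma\le C\ell L^{2-2\sigma}e^{-c\sigma\ell}\le e^{-c'\ell}.$$

The first bound and Markov's inequality show, with the stated probability, that $\delta_k\le e^{-c\ell}L^{1/2}\gamma$ for all but a fraction $e^{-c\ell}$ of the levels. Lemma 6 proves (a).

The second bound gives $\sum_k\delta_k\le e^{-c\ell}L^{3/2}\gamma$, so in (b) all clean levels in $I_0$ persist. Apply (12) with $1_\Delta\le g\le1_{I_0}$, and subtract the persisting states. The remaining states in $\Sigma_+$ satisfy $\sum g(E)J\le C\sum_k\delta_k$. Their currents are nonnegative up to negligible errors, and the currents in $\Sigma_b$ are negligible. The same argument at the left wall completes (b). ∎

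## 7. Proof of Theorem 3

Now $D\le\sqrt{\log L}$ and $\ell\le2\log L$. Put
$$d=\lceil(\log L)^{1/100}\rceil,\qquad r=d^3\sqrt D .$$
Let $S$ be the set of sites of $H_2$ in one slab, so $|S|\le C(\log L)^2$. Let $\Psi$ be the corresponding wave from (7).

**Proposition 7.** If $E\in\Delta_0$, $|y_j-y_0|\le m-1$ and $D+d\le X_j\le D+2d$, then
$$\mathbb E\min\big(\|\sqrt{u_j}\Psi\|^2,\,L^{1-\theta/2}\big)\ge c .$$

We will show that, with probability bounded below, site $j$ has a resonance of width at least $L^{-1+\theta/2}$. The difficulty is to exclude destructive interference from the other impurities. We first switch off those near $j$, and then restore them by analytic continuation.

### Step 1: an isolated impurity

In the symmetric gauge centred at $j$, the operator $K^0_{jj}$ commutes with rotations. Let $\phi_0$ be the normalized radial Landau ground state. The Rayleigh quotient of $K^0_{jj}$ at $\sqrt{u_j}\phi_0$ is at most
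$$-\frac{\langle\phi_0,u_j\phi_0\rangle}{E-B/2}+\frac{2V_0}B .$$
As $B\to\infty$, $\langle\phi_0,u_j\phi_0\rangle\to u(0)$. So there is a radial unit eigenvector $\mathbf e$ with eigenvalue $\kappa\le-1-2\varepsilon'$, where $\varepsilon'=\varepsilon/(4V_0)$.

Suppose $(H_0-E)\phi=0$ on the disc of radius $1/2$ about $j$. The angular average of $\phi$ is $\phi(j)$ times a fixed radial solution. Hence $\langle\mathbf e,\sqrt{u_j}\phi\rangle=c_{\mathbf e}\phi(j)$ for a constant $c_{\mathbf e}$.

If $c_{\mathbf e}=0$, then taking $\phi=R_0(\cdot,\mathbf x')$ shows that $R_0\sqrt{u_j}\mathbf e$ vanishes outside the disc. This is impossible, since it is a nonzero radial solution of the ordinary differential equation $(H_0-E-u_j/\kappa)\phi=0$. By compactness, $|c_{\mathbf e}|\ge c$ uniformly in $E$. Thus (3) gives
$$|\langle\mathbf e,f_j\rangle|\ge e^{-CX_j}\|f_j\|,\qquad |\langle\mathbf e,f_j\rangle|\ge\gamma_0e^{-Cd(D+d)}.\tag{15}$$

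By Lemma 1, $K^0_{jj}$ has at most $B^{C_0}$ eigenvalues below $-1$. So some point of $[-1-2\varepsilon',-1-\varepsilon']$ is at distance at least $2\delta$ from its spectrum, with $\delta=B^{-C_0}$ for a larger $C_0$. Take a circle through this point, at distance at least $2\delta$ from the spectrum, enclosing exactly the eigenvalues to its left.

For $\|A-K^0_{jj}\|\le\delta$, let $\Pi(A)$ be the Riesz projection for this circle. It is analytic in $A$. Its norm, rank and Lipschitz constant are at most $C$, and $\Pi(K^0_{jj})\mathbf e=\mathbf e$.

### Step 2: the distant impurities

Let $Q=\{i\in S:|i-j|\le r\}$ and $O=S\setminus Q$. Let $\hat T,\hat G,\hat\Psi$ correspond to the impurities in $O$ alone. On $Q$ define
$$\hat K=K_{QQ}-K_{QO}\hat TK_{OQ},\qquad \hat f=f_Q-K_{QO}\hat Tf_O .$$
By (7), $\hat K-\hat K^*=\mathrm i\hat f\hat f^*$. Put
$$M_i=1+\sum_{l\in Q}\big(\|\hat K_{il}\|+\|\hat K_{li}\|\big),\qquad M=\Big(\sum_{i\in Q}M_i^2\Big)^{1/2}.$$
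We claim that, with probability tending to one,
$$\|\hat K_{ji}-K^0_{ji}\|_2+\|\hat K_{ij}-K^0_{ij}\|_2\le e^{-cr^2}+e^{-cX_j^2}\qquad(i\in Q),\tag{16}$$
$$M\le d^{11}D^{3/5},\tag{17}$$
$$|\langle\mathbf e,\hat f_j\rangle|\ge e^{-CX_j}\|\hat f_j\|,\qquad |\langle\mathbf e,\hat f_j\rangle|\ge e^{-Cd^3D}\max\big(\|\hat f\|,e^{-BD^2/2}\big).\tag{18}$$

*Proof of (16).* By Lemma 2, $\|\hat T\|\le(\log L)^C$ with probability tending to one. By Lemma 1, all blocks of $K$ are bounded, and those between $j$ and $O$ have Hilbert–Schmidt norm at most $C(e^{-cr^2}+e^{-cX_j^2})$. Together with (6) this gives (16). Powers of $\log L$ are absorbed because $r,X_j\ge d$.

*Proof of (17).* Consider pairs $i,l\in Q$ with $y_i\le y_l$. In each product $K_{io}\hat T_{oo'}K_{o'l}$, the tilt factors from Lemmas 1 and 2 multiply to $e^{2a(y_i-y_l)}\le1$. Therefore
$$\mathbb E\sum_{y_i\le y_l}\|\hat K_{il}-K_{il}\|^s\le C\sum_{i\in Q,\,o\in O}e^{-c|i-o|}\le Cr .$$
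So $\sum_{y_i\le y_l}\|\hat K_{il}-K_{il}\|\le r^{6/5}$ with probability tending to one.

For these pairs $\|K_{il}\|\le Ce^{-a|i-l|}$. For the other pairs use $\hat K_{il}=(\hat K_{li})^*+\mathrm i\hat f_i\hat f_l^*$. We obtain
$$M\le C(r^{6/5}+r\|\hat f\|^2),\qquad \|\hat f\|^2\le2\sum_i\|\hat K_{ii}\|\le Cr^2 .$$
If $D<d$, this gives $M\le Cr^3\le d^{11}$. If $D\ge d$, then $\|\hat f\|\le(\log L)^C\gamma_0\le1$, so $M\le Cr^{6/5}$. Both cases give (17).

*Proof of (18).* Split $f_O=f_>+f_\le$ and $V_O=V_>+V_\le$ according to whether $y_o>y_j$. By (7),
$$\psi_E-\hat GV_>\psi_E-\hat G^*V_\le\psi_E=\tau\hat\Psi,\qquad \tau=1+\mathrm i\langle\hat Tf_O,f_\le\rangle .$$
Thus $|\tau|\le(\log L)^C$, and
$$\tau\hat f=f_Q-K_{QO}\hat Tf_>-(K^*)_{QO}\hat T^*f_\le .$$

In this expression the tilt factors are at most 1 at the site $j$, and at most $e^{2ar}$ at the other sites of $Q$. Lemmas 1 and 2 and Markov's inequality give, with probability tending to one,
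$$\|\tau\hat f\|\le\gamma_0e^r,\qquad \|\tau\hat f_j-f_j\|\le\gamma_0\big(e^{-cr^2}+e^{-cD^2-cr}\big).$$
Both $r^2$ and $D^2+r\ge D^2+d^3$ exceed $d(D+d)$ by a diverging factor. So by (15),
$$\|\tau\hat f_j-f_j\|\le\tfrac12|\langle\mathbf e,f_j\rangle| .$$
Now (18) follows from (15) and the bounds on $|\tau|$ and $\|\tau\hat f\|$.

### Step 3: restoring the nearby impurities

Fix couplings in $O$ satisfying (16)–(18), and put $Q'=Q\setminus\{j\}$. For complex $\lambda=(\lambda_i)_{i\in Q'}$ define
$$\mathsf T=(\lambda+\hat K_{Q'Q'})^{-1},\qquad A=\hat K_{jj}-\hat K_{jQ'}\mathsf T\hat K_{Q'j},\qquad \tilde f=\hat f_j-\hat K_{jQ'}\mathsf T\hat f_{Q'},$$
$$\mathcal N=\Big(\frac{\|A-K^0_{jj}\|}\delta\Big)^{1/2}+\Big(\frac{\|\tilde f\|}{r^2\|\hat f\|}\Big)^{1/2}.$$
On $\{\mathcal N<1\}$ define the analytic function
$$F=\frac{\langle\mathbf e,\Pi(A)\tilde f\rangle}{C_2r^2\|\hat f\|},$$
with $C_2$ chosen so that $|F|\le1/2$. Put $\Xi=C_3Md^3D$, with $C_3$ large. By (17),
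$$\Xi\le Cd^{14}D^{8/5}\le C(\log L)^{0.94}.\tag{19}$$

Let $\mathcal E$ be the set of real $\lambda$ with $\mathcal N<1$ and $|F|>e^{-\Xi}$. We will prove
$$\mathbb P(\lambda\in\mathcal E)\ge1/14 .\tag{20}$$

*A complex line through the random point.* Set
$$\nu_i=|i-j|^{-2}+M_i/M,\qquad \lambda_i(t)=\lambda_i+t\,\nu_i|\lambda_i| .$$
Then $\nu_i\le2$, and $\sum\nu_i^2$ is bounded by an absolute constant.

For real $|t|\le1/4$, the density of $1/\lambda_i(t)$ is $(1\pm\nu_it)h((1\pm\nu_it)\omega)$ on $\pm\omega>0$. Since $\sqrt h$ is Lipschitz, its Hellinger distance from $h$ is at most $C_0\nu_i|t|$. Squared Hellinger distance is subadditive for product measures. Hence, for all real $t$,
$$\mathbb P(\lambda(t)\in\mathcal E)\le\mathbb P(\lambda\in\mathcal E)+\min(1,C_0|t|).\tag{21}$$

Let $P$ be the harmonic measure of the upper half-plane at $\mathrm it_0$. Choose $t_0\in(0,1)$, depending only on $h$, so that the last term of (21) has $P$-integral at most $1/14$. By Fubini's theorem, (20) will follow if
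$$P\{t:\lambda(t)\in\mathcal E\}\ge1/7\tag{22}$$
for every real $\lambda$ with all $|\lambda_i|\ge1$. Fix such a $\lambda$, and regard all quantities as functions of $t$.

*Bounds on $\mathcal N$.* By (16) and Lemma 1,
$$\|\hat K_{jQ'}\nu^{-1/2}\|_2+\|\nu^{-1/2}\hat K_{Q'j}\|_2\le e^{-c_0B},\qquad \|\nu^{-1/2}\hat f_{Q'}\|\le r\|\hat f\| .\tag{23}$$
Since $\operatorname{Im}\hat K\ge0$, we have $\|\nu^{1/2}\mathsf T\nu^{1/2}\|\le1/\operatorname{Im}t$ in the upper half-plane.

If $|t|\ge3M$, then $|\lambda_i(t)|\ge2M_i$. The Schur test shows that the matrix $(\hat K_{il}/\sqrt{M_iM_l})$ has norm at most 1. So in this region $\mathsf T$ is analytic, $\|\mathsf T\|\le1$ and $\mathsf T(\infty)=0$.

Recall that $\delta=B^{-C_0}$. For large $B$ and $L$ it follows that
$$\mathcal N<1\quad\text{on}\quad\{\operatorname{Im}t\ge t_0\}\cup\{|t|\ge3M\}.$$

With $\mathsf D=\operatorname{diag}(\nu_i|\lambda_i|)\ge\nu$, we can write $\mathsf T=\mathsf D^{-1/2}(t+A')^{-1}\mathsf D^{-1/2}$, where $\operatorname{Im}A'\ge0$. So (8) and (23) give
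$$\int\mathcal N\,dP\le C_0\Big(\frac{e^{-c_0B}}{\delta t_0}\Big)^{1/2}+o(1)\le\frac1{100}.\tag{24}$$
They also show that the functions $\mathcal N(\cdot+\mathrm iy)$, $y>0$, are bounded in $L^{3/2}(P)$.

*From infinity to a point near the origin.* At $t=\infty$ we have $A=\hat K_{jj}$ and $\tilde f=\hat f_j$. The right side of (16) is $o(e^{-CX_j})$ for every $C$. Hence (18) gives
$$|F(\infty)|\ge e^{-Cd^3D}.$$

On the Riemann sphere outside the half-disc
$$\{\operatorname{Im}t\le t_0,\ |t-\mathrm it_0|\le4M\},$$
the function $-\log|F|$ is nonnegative and superharmonic. By scaling, the boundary segment $[-t_0,t_0]+\mathrm it_0$ has harmonic measure at least $c/M$ from infinity. So some point $t_*$ of this segment satisfies
$$-\log|F(t_*)|\le CMd^3D\le\Xi/2 .$$

*From that point to the real axis.* In the upper half-plane define
$$\Theta=\begin{cases}\max\big(\mathcal N,\ 1+\Xi^{-1}\log|F|\big)&\text{if }\mathcal N<1,\\ \mathcal N&\text{otherwise.}\end{cases}$$
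Since $|F|\le1/2$, we have $\Theta=\mathcal N$ in a neighbourhood of $\{\mathcal N\ge1\}$. So $\Theta$ is continuous and subharmonic. Also $\Theta\le1+\mathcal N$ and $\Theta(t_*)\ge1/2$.

Apply the Poisson inequality on $\{\operatorname{Im}t>y\}$, where $\Theta$ is bounded, and let $y\downarrow0$. The limit is justified by the $L^{3/2}$ bound and by continuity up to the real axis off a countable set. The Poisson kernel at $t_*$ is at most three times that at $\mathrm it_0$. On the real axis, $\Theta\le\mathcal N+1_{\mathcal E}(\lambda(t))$. By (24),
$$\tfrac12\le3\big(\tfrac1{100}+P\{t:\lambda(t)\in\mathcal E\}\big).$$
This proves (22), and hence (20).

### Step 4: the resonance

Let $\lambda\in\mathcal E$. The Schur complements $A$ and $\tilde f$ describe the system with only site $j$ removed. So (7) gives
$$\operatorname{Im}A=\tfrac12\tilde f\tilde f^*,\qquad \sqrt{u_j}\Psi=\lambda_j(\lambda_j+A)^{-1}\tilde f .$$

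Write $\Pi=\Pi(A)$, and let $P'$ be the orthogonal projection onto $\operatorname{Ran}\Pi^*$. Since $\Pi=\Pi P'$,
$$\operatorname{Im}\operatorname{Tr}(A\Pi)=\tfrac12\|P'\tilde f\|^2\ge c\|\Pi\tilde f\|^2\ge ce^{-2\Xi}\|\hat f\|^2 .$$
The rank of $\Pi$ is bounded. By (18) and (19), $A$ therefore has an eigenvalue $-b+\mathrm i\Gamma$ inside the circle with
$$\delta\ge\Gamma\ge e^{-BD^2}L^{-o(1)}\ge L^{-1+\theta/2},\qquad 1+\varepsilon'+\delta\le b\le C .$$

Let $\mathbf e'$ be a unit eigenvector of $A^*$ for the conjugate eigenvalue. Then $|\langle\mathbf e',\tilde f\rangle|^2=2\Gamma$. Since $|\lambda_j|\ge1$,
$$\|\sqrt{u_j}\Psi\|^2\ge\frac{2\Gamma}{(\lambda_j-b)^2+\Gamma^2}.$$
This is at least $1/\Gamma$ when $|\lambda_j-b|\le\Gamma$. The density of $\lambda_j$ is bounded below on that interval, and $1/\Gamma\le L^{1-\theta/2}$. So the truncated expectation over $\lambda_j$ is at least $c$. Together with Step 2 and (20), this proves Proposition 7. ∎

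### Conclusion

Include the endpoints of $\Delta_0$ in the net. For a net point $E\in\Delta_0$ and a slab, let
$$Y=1_{\{\text{slab good at }E\}}\sum_j\min\big(\|\sqrt{u_j}\Psi\|^2,L^{1-\theta/2}\big),$$
where $j$ runs over the sites in Proposition 7. These variables are independent for different slabs, and
$$0\le Y\le CmdL^{1-\theta/2},\qquad \mathbb EY\ge cmd .$$
Chernoff's bound gives $\sum_{\rm slabs}Y\ge cLd$, except with probability $\exp(-L^{\theta/3})$. The net has polynomially many points, so this holds simultaneously at all net points in $\Delta_0$, outside an event of negligible probability.

Let $\psi$ be an eigenstate in $\Sigma_+\cap\Delta_0$. Apply Lemma 5 to $\phi=\chi_2\psi$ in every slab that is good at an adjacent net point. Up to negligible errors,
$$\frac{J(\psi)}L\sum_{\rm slabs}Y\le2\sum_j\|\sqrt{u_j}\phi\|^2\le2V_0 .$$
Hence $J(\psi)\le C/d$. The same argument at the left wall, together with Theorem 1(a) and (b), gives the bound on $|J|$ for all eigenstates in $\Delta_0$.

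Finally, by Theorem 1, $\Sigma_\pm\cap\Delta_0$ contains at most $CL\log L$ eigenstates, and their total current has modulus at least $cL$. For small $c'$, those with $\pm J<c'/\log L$ carry at most half of it. Each of the others carries at most $C/d$, so there are at least $cLd$ of them. ∎
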